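\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\tmax}{T_{\max}}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\intom}{\int_\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uU}{\underline U}
\newcommand{\I}{\mathcal I}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{Finite-time blow-up in fully parabolic quasilinear Keller--Segel systems: the entire supercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
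\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We study the Neumann problem for
\begin{align}\tag{$\star$}
  \begin{cases}
    u_t = \nabla \cdot ((u+1)^{m-1}\nabla u - u(u+1)^{q-1}\nabla v), \\
    v_t = \Delta v - v + u
  \end{cases}
\end{align}
in a ball of $\R^n$. For $n\ge2$, we show that solutions of any prescribed mass can blow up in finite time whenever
\begin{align*}
  m-q<\frac{n-2}{n} \quad\text{and}\quad q>0.
\end{align*}
This removes the additional restriction on $(m,q)$ in a theorem of Cao and Fuest and confirms the conjecture recorded by them. The second condition is known to be necessary, and so is the first up to equality. We also obtain finite-time blow-up for large mass on the critical line if $n \ge 2$ and $0<q<\frac2n$, and for arbitrary mass if $n=1$, $q>0$ and $m<\min\{1,q-1\}$.

The new cases are proved without the energy functional. Instead, a maximum principle and a Gaussian monotonicity formula show that for $m<1$ and suitable data, the signal gradient stays pointwise comparable to that of a parabolic--elliptic system up to the blow-up time.\\[2pt]
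\textbf{AMS Classification (2020):} 35B44 (primary); 35B33, 35B50, 35K59, 92C17 (secondary)
\end{abstract}

\section{Introduction}
In the quasilinear Keller--Segel system
\begin{align}\label{prob}
  \begin{cases}
    u_t = \nabla \cdot (\phi(u) \nabla u - \psi(u) \nabla v) & \text{in $\Omega \times (0, T)$}, \\
    v_t = \Delta v - v + u & \text{in $\Omega \times (0, T)$}, \\
    \partial_\nu u = \partial_\nu v = 0 & \text{on $\partial \Omega \times (0, T)$}, \\
    u(\cdot, 0) = u_0,\ v(\cdot, 0) = v_0 & \text{in $\Omega$},
  \end{cases}
\end{align}
cells of density $u$ diffuse and climb the gradient of a signal $v$ which they secrete, and both mechanisms are affected by crowding (\cite{KS}, \cite{PH}). The standard nonlinearities are
\begin{align}\label{proto}
  \phi(s)=(s+1)^{m-1} \quad\text{and}\quad \psi(s)=s(s+1)^{q-1}, \qquad s\ge0,
\end{align}
with $m,q\in\R$. Let $\Omega\subset\R^n$ be a ball and $n\ge2$. Every solution is global and bounded if $m-q>\frac{n-2}n$ (\cite{TW}, \cite{ISY}), while some solutions are unbounded if $m-q<\frac{n-2}n$ (\cite{W10}). For $q\le0$, all solutions are global (\cite{W19}), so that blow-up can only take place in infinite time.

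For supercritical exponents with $q>0$, finite-time blow-up is known in a parabolic--elliptic version of \eqref{prob} (\cite{WD}, see also \cite{DW}), and it has been conjectured for \eqref{prob} itself (see the introduction of \cite{CF}). Winkler \cite{W13} proved it for $m=q=1$, and Cie\'slak and Stinner \cite{CS12,CS14,CS15} for $\max\{m,q\}\ge1$. The strongest result we are aware of is due to Cao and Fuest \cite[Theorem~1.1]{CF}, who require
\begin{align}\label{CFcond}
  \max\{m,q\}\ge1 \quad\text{or}\quad n(n-1)\big(1-\max\{m,q\}\big)<2\big(n(m-q)+1\big);
\end{align}
see also the recent account in \cite{CF26}. Among other cases, this leaves out all pairs with $m\le0$ and $0<q<1$, in every dimension.

\paragraph{Main results.}
We prove the conjecture in full.
\begin{theorem}\label{th:main}
  Let $n\ge2$, $R>0$ and $\Omega=B_R(0)\subset\R^n$, and let $\phi,\psi$ be given by \eqref{proto} with
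  \begin{align*}
    q>0 \quad\text{and}\quad m-q<\frac{n-2}n.
  \end{align*}
  For every $M>0$ there are nonnegative, radially symmetric $u_0,v_0\in C^\infty(\Ombar)$ with $\intom u_0=M$ for which the classical solution of \eqref{prob} has a finite maximal existence time $\tmax$ and satisfies $\limsup_{t\nearrow\tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
\end{theorem}

Since \eqref{CFcond} covers $m\ge1$, our task is to treat $m<1$. In that range the method yields more.
\begin{theorem}\label{th:main2}
  Let $n\ge1$, $R>0$ and $\Omega=B_R(0)\subset\R^n$, and let $\phi,\psi$ be given by \eqref{proto} with $m<1$ and $q>0$. There is $M_\star>0$, independent of $R$, with the following property. Suppose that
  \begin{align}
    &m-q<\tfrac{n-2}n \quad\text{and}\quad M>0, \qquad\text{or that}\label{super}\\
    &m-q=\tfrac{n-2}n,\quad n\ge2 \quad\text{and}\quad M\ge M_\star.\label{crit}
  \end{align}
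  Then for every $T>0$ there are positive, radially symmetric $u_0,v_0\in C^\infty(\Ombar)$ with $\intom u_0=M$ such that the classical solution of \eqref{prob} satisfies $\tmax\le T$ and $\limsup_{t\nearrow\tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$ as well as
  \begin{align}\label{profile}
    u(x,t)\le C|x|^{-\min\{n,\frac2q\}} \qquad\text{for all $x\in\Omega\setminus\{0\}$ and $t\in(0,\tmax)$}
  \end{align}
  with some $C>0$. In particular, the origin is the only blow-up point.
\end{theorem}

\begin{remark}
  For $n\ge2$ and off the critical line, the classification is now complete:
  \begin{center}
  \begin{tabular}{lll}
    \hline
    $m-q>\frac{n-2}n$ & all solutions are global and bounded & \cite{TW}, \cite{ISY}\\[2pt]
    $m-q<\frac{n-2}n$, $q\le0$ & all solutions are global, some are unbounded & \cite{W10}, \cite{W19}\\[2pt]
    $m-q<\frac{n-2}n$, $q>0$ & some solutions blow up in finite time & Theorem~\ref{th:main}\\[2pt]
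    \hline
  \end{tabular}
  \end{center}
\end{remark}

\begin{remark}
  Case \eqref{crit} is the part $0<q<\frac2n$ of the critical line. Critical mass phenomena on this line are studied in \cite{W22}, and in \cite{CG} and \cite{DW} for parabolic--elliptic systems. The finite-time blow-up results for \eqref{prob}--\eqref{proto} known to us on this line have $q=1$ (see \cite{HV} for $n=2$ and \cite{LM} for $n\in\{3,4\}$). We make no claim about critical exponents with $q\ge\frac2n$.

  For $n=1$, finite-time blow-up was found in \cite{CL} for $q=1$, certain $m<0$, large mass and sufficiently fast signal diffusion. Theorem~\ref{th:main2} includes all one-dimensional supercritical pairs with $0<q\le2$, for any mass.
\end{remark}

\paragraph{Energy and comparison arguments.}
The proofs in \cite{W13}, \cite{CS12,CS14,CS15} and \cite{CF} bound the negative energy by a sublinear power of its dissipation rate. This requires control of a weighted integral of $u^2/\psi(u)$, which is the origin of \eqref{CFcond}. In the parabolic--elliptic case one can instead follow J\"ager and Luckhaus \cite{JL}: the mean $U(r,t)$ of $u(\cdot,t)$ over $B_r(0)$ solves a scalar equation and can be compared with exploding subsolutions. For radial solutions of \eqref{prob}, we still have
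\begin{align*}
  U_t=\phi(u)\Big(U_{rr}+\frac{n+1}rU_r\Big)+\psi(u)W, \qquad\text{where } W=-\frac nr v_r.
\end{align*}
The obstacle is that $U-W$ contains the mean of $v_t$, for which no suitable pointwise bound is available in general.

\paragraph{Key new idea: Keep the signal quasi-stationary.}
Aggregation at density $U$ takes a time of order $U^{-q}$, whereas the signal needs a time of order $r^2$ to adjust over a distance $r$. One may therefore hope that $W\approx U$ as long as $r^2U^q$ is small. We propagate this smallness by showing that
\begin{align*}
  J=\Lambda(U)-\Lambda(u)+V-v-Kr^2U
\end{align*}
stays nonnegative near the origin. Here $V$ is the mean of $v$, the constant $K$ is large, and $\Lambda'=\frac{1-\phi}\psi$ at large densities. This choice of $\Lambda$ eliminates all second derivatives of $v$ from the equation for $J$, so that a maximum principle applies as soon as $W\approx U$. Conversely, if $J\ge0$, then $U$ solves a divergence-form equation in $n+2$ dimensions with a small diffusivity and a small nonnegative source, and we deduce $W\approx U$ from this. A continuity argument closes the loop.

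Several ingredients have classical predecessors. Obtaining spatial decay from the sign of an auxiliary function is the technique of Friedman and McLeod \cite{FM}. Souplet and Winkler \cite{SW} applied it to the radial mean, viewed in dimension $n+2$, for the semilinear parabolic--elliptic system. The gradient of $(u,v)\mapsto\Lambda(u)+v$ is a left eigenvector of the diffusion matrix, as in the theory of invariant regions \cite{CCS}. Backward Gaussian weights are a standard tool in blow-up analysis (see, e.g., \cite{GK}), and our final comparison argument is in the tradition of \cite{JL}, \cite{WD} and \cite{DW}.

\paragraph{Plan of the paper.}
Section~\ref{sec:phi} contains the general hypotheses on $\phi$ and $\psi$. The two implications just described are proved in Section~\ref{sec:rel}. In Section~\ref{sec:init} we combine them for a class of concentrated initial data, using a regularity statement away from the origin which is deferred to Appendix~\ref{sec:outer}. The theorems are derived in Section~\ref{sec:final}.

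\section{The functions \texorpdfstring{$\phi$ and $\psi$}{phi and psi}}\label{sec:phi}
From now on, $n\ge1$, $R>0$ and $\Omega=B_R(0)\subset\R^n$. We assume that $\phi,\psi\in C^\infty([0,\infty))$ satisfy
\begin{align}\label{A1}
  \phi>0 \text{ and } \phi'\le0 \text{ on } [0,\infty), \qquad \psi(0)=0,\quad \psi'(0)>0, \quad \psi>0\text{ on }(0,\infty),
\end{align}
and that with some $m<1$, $q>0$ and $K_\phi>0$,
\begin{align}\label{A2}
  \phi(s)\le K_\phi(s+1)^{m-1} \text{ for } s\ge0, \qquad \lim_{s\to\infty}s\phi'(s)=0, \qquad \lim_{s\to\infty}s^{1-q}\psi'(s)=q.
\end{align}
The functions in \eqref{proto} have these properties if $m<1$ and $q>0$. No quantitative lower bound for $\phi$ is imposed, so that $\phi(s)=\mathrm e^{-s}$ is admissible as well, with any $m<1$. We shall prove the following.

\begin{theorem}\label{th:gen}
  Theorem~\ref{th:main2} remains true if \eqref{proto} is replaced by \eqref{A1} and \eqref{A2}.
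\end{theorem}

The hypotheses imply $s^{-q}\psi(s)\to1$ as $s\to\infty$, and there is $K_\psi>0$ with
\begin{align}\label{psi}
  K_\psi^{-1}s(s+1)^{q-1}\le\psi(s)\le K_\psi\max\{1,s\}^q \qquad\text{for all } s\ge0.
\end{align}
We fix $s_0\ge1$ with $\phi(s_0)\le\frac12$ and a positive function $\lambda\in C^\infty([0,\infty))$ such that
\begin{align}\label{lambda}
  \lambda\psi=1-\phi \quad\text{on } [s_0,\infty),
\end{align}
and we set $\Lambda(s)\defs\int_0^s\lambda(\sigma)\dd\sigma$ and $\mu\defs(\phi/\lambda)'$. Differences of $\Lambda$ will be described by
\begin{align*}
  F(s,\theta)\defs s^{q-1}\big(\Lambda(s)-\Lambda((1-\theta)s)\big)=\int_{1-\theta}^1s^q\lambda(\sigma s)\dd\sigma, \qquad s>0,\ \theta\le1,
\end{align*}
which is strictly increasing in $\theta$, and by its limit as $s\to\infty$,
\begin{align*}
  f(\theta)\defs\int_{1-\theta}^1\sigma^{-q}\dd\sigma, \qquad \theta\in[0,1).
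\end{align*}
The function $f$ is strictly convex with $f(0)=0$ and $f'(0)=1$. Hence $f(\theta)/\theta$ is increasing and at least $1$. Moreover,
\begin{align}\label{fid}
  (1-q)f(\theta)=1-(1-\theta)^{1-q}.
\end{align}
The next inequality supplies the sign in our maximum principle.

\begin{lemma}\label{lm:f}
  There are $0<\theta_0<\theta_1<1$ and $c_f>0$ such that $nq\theta_0>2$ if $nq>2$, and
  \begin{align*}
    \theta-\frac{n-2}nf(\theta)\ge c_f\theta \qquad\text{for all }\theta\in[0,\theta_1].
  \end{align*}
\end{lemma}
\begin{proof}
  For $n\le2$ the inequality holds on $[0,1)$ with $c_f=1$. For $n\ge3$ it suffices to ensure that $\frac{n-2}nf(\theta_1)<\theta_1$. If $nq\le2$, any small $\theta_1$ will do. If $nq>2$, we use $f(\theta)<\theta f'(\theta)$ and \eqref{fid} to obtain
  \begin{align*}
    (1-q\theta)f(\theta)=(1-\theta)f(\theta)+\theta(1-q)f(\theta)<\theta(1-\theta)^{1-q}+\theta\big(1-(1-\theta)^{1-q}\big)=\theta
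  \end{align*}
  for $\theta\in(0,1)$. At $\theta=\frac2{nq}$ this reads $\frac{n-2}nf(\theta)<\theta$, so we may take $\theta_0<\theta_1$ slightly larger than $\frac2{nq}$.
\end{proof}

We keep these numbers fixed. For $S>0$, let $\omega(S)$ be the supremum over $s\ge(1-\theta_1)S$ of
\begin{align*}
  |s^{-q}\psi(s)-1|+|s^{1-q}\psi'(s)-q|+|s^q\lambda(s)-1|+|s^{q+1}\lambda'(s)+q|+s^{1-q}|\mu(s)|+\phi(s)+s^{-q}.
\end{align*}
Since $\lambda'=-\frac{\phi'}\psi-\frac{(1-\phi)\psi'}{\psi^2}$ on $[s_0,\infty)$ and $\mu=\frac{\phi'}\lambda-\frac{\phi\lambda'}{\lambda^2}$, it follows from \eqref{A2} that $\omega(S)\to0$ as $S\to\infty$. Also,
\begin{align}\label{Ff}
  |F(s,\theta)-f(\theta)|\le\omega(S)f(\theta) \qquad\text{for } s\ge S \text{ and } \theta\in[0,\theta_1].
\end{align}
We can thus fix $\xi_1\in(f(\theta_0),f(\theta_1))$ and then $K_1\ge2$ and $S_1>\frac{s_0}{1-\theta_1}$ such that
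\begin{align}\label{S1}
  \omega(S_1)\le\frac12, \qquad F(s,\theta_0)<\Big(1-\frac1{K_1}\Big)\xi_1 \quad\text{and}\quad F(s,\theta_1)>\xi_1 \qquad\text{for all } s\ge S_1.
\end{align}
All these constants depend only on $n$, $\phi$ and $\psi$.

\section{Relating \texorpdfstring{$\nabla v$}{grad v} and the mean of \texorpdfstring{$u$}{u}}\label{sec:rel}
This section provides the two halves of the continuity argument, Lemma~\ref{lm:touch} and Lemma~\ref{lm:signal}. We first recall the standard local theory.

\begin{lemma}\label{lm:local}
  Let $u_0,v_0\in C^\infty(\Ombar)$ be positive and radially symmetric. Then \eqref{prob} has a unique maximal classical solution $(u,v)$, defined up to a time $\tmax\in(0,\infty]$. It is positive, radially symmetric, continuous on $\Ombar\times[0,\tmax)$, and smooth on $\Ombar\times(0,\tmax)$ and on $\Omega\times[0,\tmax)$. It satisfies $\intom u=\intom u_0$ and $\intom v\le\max\{\intom u_0,\intom v_0\}$. If $\tmax<\infty$, then $\limsup_{t\nearrow\tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
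\end{lemma}
\begin{proof}
  Existence, uniqueness and the extensibility criterion come from Amann's theory of triangular systems \cite[Sections~14 and~15]{Amann}; compare \cite[Lemma~4.1]{CF}. Interior smoothness up to $t=0$ follows from local parabolic regularity theory \cite{LSU}. The maximum principle gives positivity, and integrating the equations gives the statements on the masses.
\end{proof}

Throughout this section, $(u,v)$ is such a solution. We write $r=|x|$ and $\Delta_k\defs\partial_r^2+\frac{k-1}r\partial_r$, and define
\begin{align*}
  U\defs\frac n{r^n}\int_0^r\sigma^{n-1}u(\sigma,t)\dd\sigma, \qquad V\defs\frac n{r^n}\int_0^r\sigma^{n-1}v(\sigma,t)\dd\sigma, \qquad W\defs-\frac nrv_r, \qquad \theta\defs1-\frac uU.
\end{align*}
These are smooth even functions of $r$, and $\theta<1$. Differentiation gives
\begin{align}\label{means}
  rU_r=-n(U-u)=-n\theta U, \qquad rV_r=-n(V-v), \qquad \Delta_{n+2}U=\frac nru_r, \qquad \Delta_{n+2}V=-W.
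\end{align}
Averaging \eqref{prob} over $B_r(0)$, we obtain
\begin{align}\label{UV}
  U_t=\phi(u)\Delta_{n+2}U+\psi(u)W \quad\text{and}\quad V_t=-W-V+U.
\end{align}
Applying $-\Delta_{n+2}$ to the second equation yields $W_t=\Delta_{n+2}(W-U)-W$, that is,
\begin{align}\label{Z}
  (\partial_t-\Delta_{n+2})(U-W)=U_t+W.
\end{align}
Given $K\ge K_1$, we finally set
\begin{align*}
  J\defs\Lambda(U)-\Lambda(u)+V-v-Kr^2U, \qquad h\defs\frac J{r^2} \quad\text{and}\quad \xi\defs Kr^2U^q.
\end{align*}
As $J$ is even in $r$ and vanishes at $r=0$, the function $h$ is smooth and even on $(-R,R)\times[0,\tmax)$. We begin by relating the sign of $J$ to $\theta$ and $\xi$.

\begin{lemma}\label{lm:J}
  Let $K\ge K_1$, $r_0\in(0,R)$ and $t\in[0,\tmax)$, and suppose that $0\le W\le2U$ on $[0,r_0]\times\{t\}$. Then the following statements hold on this set.
  \begin{enumerate}
    \item We have $0\le V-v\le r^2U$ and
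    \begin{align}\label{JF}
      F(U,\theta)-\xi\le U^{q-1}J\le F(U,\theta)-\Big(1-\frac1K\Big)\xi.
    \end{align}
    In particular, $u\le U$ wherever $J\ge0$.
    \item At points with $U\ge S_1$, the equality $J=0$ implies $\theta<\theta_1$, and $\xi\le\frac{\theta_1}4\theta$ implies $J\ge Kr^2U$.
    \item If $U\ge S_1$ and $J\ge0$ throughout and $\xi(r_0,t)\le\xi_1$, then $\xi\le\xi_1$ and $\xi\le C_1\theta$, where $C_1\defs3f(\theta_1)/\theta_1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) An integration by parts shows that $V-v=\frac1nr^{-n}\int_0^r\sigma^{n+1}W\dd\sigma$. Since $r^nU$ is nondecreasing, this lies between $0$ and $\frac1nr^2U$. Now \eqref{JF} follows from $U^{q-1}J=F(U,\theta)-\xi+U^{q-1}(V-v)$. If $J\ge0$, then $F(U,\theta)\ge0$ and hence $\theta\ge0$.

  (iii) If $nq\le2$, then $\xi=Kr^{2-nq}(r^nU)^q$ is nondecreasing in $r$, so that $\xi\le\xi_1$. Let $nq>2$. At any point with $\xi\ge\xi_1$, \eqref{JF} and \eqref{S1} give $\theta>\theta_0$ and thus $r\xi_r=(2-nq\theta)\xi<0$. As $\xi(0,t)=0$, the value $\xi_1$ is therefore never reached.

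  If $\theta\le\theta_1$, then \eqref{JF} and \eqref{Ff} yield $\xi\le2F(U,\theta)\le3f(\theta)\le C_1\theta$. Otherwise, $\xi\le\xi_1<f(\theta_1)\le C_1\theta$.

  (ii) The first implication is asserted, and will be used, under the hypotheses of (iii), which provide $\xi\le\xi_1$. Then $J=0$ gives $F(U,\theta)\le\xi_1<F(U,\theta_1)$ and hence $\theta<\theta_1$. The second implication does not need these hypotheses. If $\xi\le\frac{\theta_1}4\theta$, then $\theta\in[0,1)$ and $F(U,\theta)\ge F(U,\theta_1\theta)\ge\frac12\theta_1\theta\ge2\xi$. By \eqref{JF}, $J\ge U^{1-q}\xi=Kr^2U$.
\end{proof}

The right-hand side of the following identity contains neither $v_t$ nor $v_{rr}$.

\begin{lemma}\label{lm:id}
  Let $Q\defs\lambda(u)u_r$. At all points with $0<r<R$, $t>0$ and $u>s_0$, we have
  \begin{align*}
    r^2\big(h_t-\phi(u)\Delta_{n+4}h\big)=I_1+I_2,
  \end{align*}
  where
  \begin{align*}
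    I_1&\defs U-u+\psi(u)W\big(\lambda(U)-\lambda(u)\big)-\frac1n\psi'(u)WrQ-Kr^2\psi(u)W,\\
    I_2&\defs\frac{2n\phi(u)}{r^2}\big(\Lambda(U)-\Lambda(u)-\lambda(U)(U-u)\big)-\phi(u)\lambda'(U)U_r^2-\mu(u)Q^2\\
       &\qquad-2nK\phi(u)(U-u)-(V-v).
  \end{align*}
  Moreover,
  \begin{align}\label{Q}
    -rQ=n\lambda(U)U\theta+Kr^2U(2-n\theta)+n(V-v)-\frac1nr^2W+rJ_r.
  \end{align}
\end{lemma}
\begin{proof}
  In this proof, $\phi$, $\psi$ and their derivatives are evaluated at $u$. Let $w\defs\Lambda(u)+v$ and $\hat w\defs\Lambda(U)+V$. By \eqref{prob} and \eqref{lambda},
  \begin{align*}
    w_t=\phi\big(\lambda(u)\Delta_nu+\Delta_nv\big)+\lambda(u)\phi'u_r^2-\psi'Qv_r+u-v.
  \end{align*}
  Since the bracket equals $\Delta_nw-\lambda'(u)u_r^2$, this means that
  \begin{align}\label{w}
    w_t-\phi\Delta_nw=\mu(u)Q^2+\frac1n\psi'WrQ+u-v.
  \end{align}
  Next, \eqref{UV}, \eqref{means} and \eqref{lambda} give
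  \begin{align}\label{what}
    \hat w_t-\phi\Delta_{n+2}\hat w
    &=\lambda(U)\psi W-\phi\lambda'(U)U_r^2-(1-\phi)W+U-V\notag\\
    &=\psi W\big(\lambda(U)-\lambda(u)\big)-\phi\lambda'(U)U_r^2+U-V
  \end{align}
  as well as
  \begin{align}\label{shift}
    (\Delta_{n+2}-\Delta_n)\hat w=\frac2r\hat w_r=-\frac{2n}{r^2}\big(\lambda(U)(U-u)+V-v\big).
  \end{align}
  The operator $\mathcal L\defs\partial_t-\phi\,(\Delta_n-\frac{2n}{r^2})$ satisfies $\mathcal L(r^2g)=r^2(g_t-\phi\Delta_{n+4}g)$ for all smooth $g$. In particular,
  \begin{align}\label{r2U}
    \mathcal L(r^2U)=r^2\psi W-2\phi rU_r=r^2\psi W+2n\phi\,(U-u).
  \end{align}
  As $J=\hat w-w-Kr^2U$, combining \eqref{w}--\eqref{r2U} yields $\mathcal LJ=I_1+I_2$. Finally, \eqref{Q} is obtained by computing $rJ_r$ from \eqref{means}.
\end{proof}

We can now show that $h$ has no first zero in the interior as long as $W$ is close to $U$.

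\begin{lemma}\label{lm:touch}
  There is $\eps\in(0,\frac12)$, depending only on $n$, $\phi$ and $\psi$, with the following property. Let
  \begin{align}\label{KS}
    K\ge\max\{K_1,\eps^{-1}\}, \qquad S\ge S_1, \qquad K\omega(S)\le\eps,
  \end{align}
  $r_0\in(0,R)$ and $t_1\in(0,\tmax)$. Suppose that $h>0$ on $[0,r_0]\times[0,t_1)$, that $\xi(r_0,t_1)\le\xi_1$, and that $U\ge S$ and $|W-U|\le\eps U$ on $[0,r_0]\times\{t_1\}$. Then $h>0$ on $[0,r_0)\times\{t_1\}$.
\end{lemma}
\begin{proof}
  The constants implicit in the symbol $O(\cdot)$ below depend only on $n$, $\phi$ and $\psi$. Suppose that $h(r_1,t_1)=0$ for some $r_1\in[0,r_0)$. At this point, $h_r=0$, $h_t\le0$ and $\Delta_{n+4}h\ge0$, also if $r_1=0$. Thus
  \begin{align}\label{contra}
    h_t-\phi(u)\Delta_{n+4}h\le0 \qquad\text{at }(r_1,t_1).
  \end{align}
  The hypotheses of Lemma~\ref{lm:J}(iii) hold at time $t_1$, and so $\theta(r_1,t_1)<\theta_1$ by part (ii) of that lemma. We also have $U^{q-1}(|J|+r|J_r|)\le\frac{3\xi}{KU}(|h|+r|h_r|)$. At $t=t_1$ and for all $r>0$ sufficiently close to $r_1$, it follows that
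  \begin{align*}
    0<\theta<\theta_1 \quad\text{and}\quad U^{q-1}(|J|+r|J_r|)\le\eps\xi.
  \end{align*}
  We work at such points and put $y\defs1-\theta\in[1-\theta_1,1]$, so that $u=yU\ge(1-\theta_1)S>s_0$. By \eqref{JF} and \eqref{Ff}, $\theta\le f(\theta)\le2F(U,\theta)\le4\xi$. Using Lemma~\ref{lm:J}(iii), \eqref{JF} and \eqref{KS}, we arrive at
  \begin{align}\label{xitheta}
    \frac\theta4\le\xi\le C_1\theta \quad\text{and}\quad \xi=f(\theta)+O(\eps\theta).
  \end{align}

  \emph{The term $I_1$.} Both $U^{q-1}(V-v)$ and $U^{q-1}r^2W$ are $O(\xi/K)=O(\eps\theta)$. Therefore \eqref{Q} gives
  \begin{align}\label{Q2}
    -\frac1nU^{q-1}rQ=\theta+\Big(\frac2n-\theta\Big)f(\theta)+O(\eps\theta).
  \end{align}
  By the definition of $\omega$, we have $U^{-q}\psi(u)=y^q+O(\eps)$, $U^{1-q}\psi'(u)=qy^{q-1}+O(\eps)$ and
  \begin{align*}
    U^q\big(\lambda(U)-\lambda(u)\big)=\int_y^1U^{q+1}\lambda'(\sigma U)\dd\sigma=1-y^{-q}+O(\eps\theta).
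  \end{align*}
  Since $W/U=1+O(\eps)$, and since $1-y^{-q}$ and $f(\theta)$ are $O(\theta)$, we obtain
  \begin{align*}
    \frac{I_1}U=\theta+(y^q-1)+qy^{q-1}\Big(\theta+\Big(\frac2n-\theta\Big)f(\theta)\Big)-y^qf(\theta)+O(\eps\theta).
  \end{align*}
  By \eqref{fid}, $\theta+y^q-1=y^q-y=(1-q)y^qf(\theta)$. The first two terms and $-y^qf(\theta)$ thus add up to $-qy^{q-1}(1-\theta)f(\theta)$, so that
  \begin{align}\label{I1}
    \frac{I_1}U=qy^{q-1}\Big(\theta-\frac{n-2}nf(\theta)\Big)+O(\eps\theta).
  \end{align}

  \emph{The term $I_2$.} We have $\phi(u)\le\omega(S)$, $\mu(u)=O(\omega(S)U^{q-1})$, and $\lambda'=O(U^{-q-1})$ on $[u,U]$. By Taylor's formula, \eqref{means} and \eqref{Q2}, each of the first three summands of $I_2$ is $O(\omega(S)U^{1-q}\theta^2r^{-2})$. Here
  \begin{align*}
    U^{1-q}\theta^2r^{-2}=KU\theta^2/\xi\le4KU\theta
  \end{align*}
  by \eqref{xitheta}. The fourth summand is $O(K\omega(S)U\theta)$, and $0\le V-v\le U^{1-q}\xi/K\le\omega(S)U\xi$. In view of \eqref{KS}, this shows that $I_2=O(\eps U\theta)$.

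  By Lemma~\ref{lm:f}, the leading term in \eqref{I1} is at least $2c\theta$, where $c\defs\frac12qc_f\min\{1,(1-\theta_1)^{q-1}\}$. If $\eps$ is small enough in terms of $n$, $\phi$ and $\psi$, Lemma~\ref{lm:id} and \eqref{xitheta} therefore yield
  \begin{align*}
    h_t-\phi(u)\Delta_{n+4}h\ge\frac{cU\theta}{r^2}\ge\frac c{C_1}KU^{q+1}.
  \end{align*}
  Letting $r\to r_1$ contradicts \eqref{contra}.
\end{proof}

For the converse direction, we rewrite the equation for $U$ in divergence form.

\begin{lemma}\label{lm:div}
  With $b\defs\int_0^1\phi(u+\sigma(U-u))\dd\sigma$ and $P\defs-\frac nr(b-\phi(U))U_r+\psi(u)W$, we have
  \begin{align}\label{div}
    U_t=r^{-n-1}\big(r^{n+1}bU_r\big)_r+P.
  \end{align}
  Wherever $u\le U$, we have $\phi(U)\le b\le\int_0^1\phi(\sigma U)\dd\sigma$.
\end{lemma}
\begin{proof}
  Let $\Phi$ be a primitive of $\phi$. By \eqref{means}, $rbU_r=-n(\Phi(U)-\Phi(u))$, and hence
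  \begin{align*}
    r^{-n-1}\big(r^{n+1}bU_r\big)_r=\frac nrbU_r-\frac nr\phi(U)U_r+\frac nr\phi(u)u_r.
  \end{align*}
  Together with \eqref{UV}, this gives \eqref{div}. The bounds for $b$ hold because $\phi$ is nonincreasing and $u\ge0$.
\end{proof}

The next estimate is uniform down to $r=0$ and involves no upper bound for $U$. The sign of $P$ is essential for its proof.

\begin{lemma}\label{lm:signal}
  There is $C_2>0$, depending only on $n$, with the following property. Let $\delta\in(0,\frac1{32}]$, $0<r_0<\min\{1,R\}$ and $t_1\in(0,\tmax)$ with $t_1\le\delta r_0^2$. Suppose that on $[0,r_0]\times[0,t_1]$,
  \begin{align}\label{sig1}
    U_r\le0, \qquad 0\le W\le2U, \qquad b\le\delta, \qquad 0\le rP\le\delta|U_r|
  \end{align}
  and
  \begin{align}\label{sig2}
    U(r_0,t)\le2U(r_0,t_1), \qquad |(U-W)(r,0)|\le\delta U(r_0,t_1).
  \end{align}
  Then $|U-W|\le C_2\sqrt\delta\,U$ on $[0,\frac{r_0}4]\times\{t_1\}$.
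\end{lemma}
\begin{proof}
  We regard all functions as radial functions on $\R^d$ with $d\defs n+2$, so that \eqref{div} becomes $U_t=\nabla\cdot(b\nabla U)+P$. Unless indicated otherwise, single integrals extend over $\R^d$ and double integrals over $\R^d\times(0,t_1)$. The letter $C$ denotes constants depending only on $n$.

  By continuity, it suffices to consider a point $x_1\in\R^d$ with $r_1\defs|x_1|\in(0,\frac{r_0}4]$. We set
  \begin{align*}
    U_1\defs U(r_1,t_1), \qquad \tau\defs t_1-t, \qquad \ell\defs\sqrt{r_1^2+4\tau}\le\frac{r_0}2, \qquad G(x,s)\defs(4\pi s)^{-\frac d2}\mathrm e^{-\frac{|x|^2}{4s}}.
  \end{align*}
  Since $U$ is nonincreasing and $r^nU$ is nondecreasing,
  \begin{align}\label{doubling}
    r|U_r|\le nU \quad\text{and}\quad U(r,t)\le\big(1+(s/r)^n\big)U(s,t) \qquad\text{for } r,s\in(0,r_0].
  \end{align}
  Let $\chi\in C_c^\infty(B_{r_0};[0,1])$ satisfy $\chi=1$ on $B_{r_0/2}$ and $r_0|\nabla\chi|+r_0^2|\Delta\chi|\le C$. By \eqref{doubling} and \eqref{sig2}, we have $U+|W|+r_0|\nabla U|\le CU_1$ for $\frac{r_0}2\le|x|\le r_0$ and $t\le t_1$. Moreover, $G+r_0|\nabla G|\le Cr_0^{-d}$ for $|x|\ge\frac{r_0}4$ and all $s>0$. Consequently, every spatial integral below which contains a derivative of $\chi$ is bounded in modulus by $Cr_0^{-2}U_1$, and its time integral by $C\delta U_1$.

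  \emph{Step 1: A monotonicity formula.} For $a\in[\delta,1]$ let $\Gamma_a(x,t)\defs G(x,a\ell^2)$. Then $\partial_t\Gamma_a=-4a\Delta\Gamma_a$, so that
  \begin{align*}
    \frac{\mathrm d}{\mathrm dt}\int\chi\Gamma_aU=\int\chi(4a-b)\nabla\Gamma_a\cdot\nabla U+\int\chi\Gamma_aP+\int\nabla\chi\cdot\big(4aU\nabla\Gamma_a-b\Gamma_a\nabla U\big).
  \end{align*}
  Here $4a-b\ge a$ and $P\ge0$. Also, $\nabla\Gamma_a\cdot\nabla U=|\nabla\Gamma_a||\nabla U|$, because both functions are radially nonincreasing. At $t=t_1$, \eqref{doubling} and $n<d$ give
  \begin{align*}
    \int\chi\Gamma_aU\le U_1\int G(x,ar_1^2)\big(1+r_1^n|x|^{-n}\big)\dd x\le Ca^{-\frac n2}U_1.
  \end{align*}
  Integrating in time, we conclude that
  \begin{align}\label{mono}
    \sup_{t\in[0,t_1]}\int\chi\Gamma_aU+a\iint\chi|\nabla\Gamma_a||\nabla U|+\iint\chi\Gamma_aP\le Ca^{-\frac n2}U_1.
  \end{align}

  \emph{Step 2: Consequences of \eqref{mono}.} Taking $a=1$ gives $U(\ell,t)\le C\int_{B_\ell}\Gamma_1U\le CU_1$. By \eqref{doubling},
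  \begin{align}\label{past}
    U+|x||\nabla U|\le C\big(1+\ell^n|x|^{-n}\big)U_1 \qquad\text{for } 0<|x|\le r_0 \text{ and } t\in[0,t_1].
  \end{align}
  As $n+1<d$, this implies $\int\chi\Gamma_1|\nabla U|\le CU_1/\ell$. Using $|\nabla\Gamma_1|=\frac{|x|}{2\ell^2}\Gamma_1$, \eqref{mono} and $\int_0^\infty r_1\ell^{-3}\dd\tau=\frac12$, we obtain
  \begin{align}\label{gradterm}
    \iint\chi\frac{|x|+r_1}{\ell^2}\Gamma_1|\nabla U|\le CU_1.
  \end{align}
  Now let $a=\sqrt\delta$. Where $|x|^2<a\ell^2$, we have $\Gamma_1\le Ca^{d/2}\Gamma_a$. Where $|x|^2\ge a\ell^2$, \eqref{sig1} gives
  \begin{align*}
    \Gamma_1P\le\frac{2\delta\ell^2}{|x|^2}|\nabla\Gamma_1||\nabla U|\le\frac{2\delta}a|\nabla\Gamma_1||\nabla U|.
  \end{align*}
  Applying \eqref{mono} to both $\Gamma_a$ and $\Gamma_1$ and recalling that $d-n=2$, we find that
  \begin{align}\label{Pterm}
    \iint\chi\Gamma_1P\le C\Big(a+\frac\delta a\Big)U_1\le C\sqrt\delta\,U_1.
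  \end{align}

  \emph{Step 3: Duhamel's formula.} Let $Z\defs U-W$ and $H(x,t)\defs G(x-x_1,\tau)$. By \eqref{Z} and \eqref{div},
  \begin{align*}
    Z(x_1,t_1)&=\int(\chi HZ)(\cdot,0)+\iint\chi\big(H(P+W)-b\nabla H\cdot\nabla U\big)\\
    &\quad+\iint\big(Z(H\Delta\chi+2\nabla H\cdot\nabla\chi)-bH\nabla\chi\cdot\nabla U\big).
  \end{align*}
  By \eqref{sig2} and the observation on derivatives of $\chi$, it follows that
  \begin{align}\label{duhamel}
    |Z(x_1,t_1)|\le C\delta U_1+\iint\chi\big(HP+2HU+\delta|\nabla H||\nabla U|\big).
  \end{align}
  On $N\defs\{|x-x_1|<\frac{r_1}2,\ \tau<r_1^2\}$, \eqref{past} and \eqref{sig1} give $U\le CU_1$, $|\nabla U|\le CU_1/r_1$ and $P\le C\delta U_1/r_1^2$. Since $\iint_NH\le\min\{r_1^2,t_1\}$, $\iint_N|\nabla H|\le Cr_1$ and $t_1\le\delta$, the set $N$ contributes at most $C\delta U_1$ to \eqref{duhamel}.

  Outside $N$, the quantity $\zeta\defs|x-x_1|^2/\tau$ satisfies $\frac{\ell^2}\tau\le5+4\zeta$ and $\frac{|x|^2}{4\ell^2}\le\frac\zeta8+\frac12$. Hence
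  \begin{align*}
    \frac{\ell^2}\tau\cdot\frac H{\Gamma_1}\le(5+4\zeta)^{\frac d2+1}\mathrm e^{\frac12-\frac\zeta8}\le C,
  \end{align*}
  which shows that $H\le C\Gamma_1$ and $|\nabla H|=\frac{|x-x_1|}{2\tau}H\le C\frac{|x|+r_1}{\ell^2}\Gamma_1$ there. By \eqref{Pterm}, \eqref{mono} and \eqref{gradterm}, the complement of $N$ contributes at most $C(\sqrt\delta+t_1+\delta)U_1$. Altogether, $|Z(x_1,t_1)|\le C\sqrt\delta\,U_1$.
\end{proof}

\section{Initial data leading to blow-up}\label{sec:init}
We now introduce initial data which become singular as a parameter $\eta$ tends to $0$, and show that $W$ and $U$ remain comparable on a time interval which does not shrink with $\eta$, for as long as the solution exists. Let
\begin{align}\label{params}
  \alpha\in(0,n] \text{ with } \alpha q<2, \qquad \kappa>0 \quad\text{and}\quad L>0.
\end{align}
For $\eta\in(0,1)$, we denote by $\I_\eta=\I_\eta(\alpha,\kappa,L)$ the set of pairs of positive, radially symmetric $u_0,v_0\in C^\infty(\Ombar)$ with $\partial_\nu v_0=0$ on $\partial\Omega$ such that for all $r\in(0,R]$,
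\begin{gather}
  \kappa(r^2+\eta)^{-\frac\alpha2}\le U_0\le L(r^2+\eta)^{-\frac\alpha2}, \qquad 1-\frac{u_0}{U_0}\ge\frac{r^2}{L(r^2+\eta)},\label{init1}\\
  |U_0-W_0|\le L, \qquad r|u_{0r}|+|\Delta v_0|\le Lr^{-\alpha}, \qquad \intom v_0\le L.\label{init2}
\end{gather}
Here $U_0\defs U(\cdot,0)$ and $W_0\defs W(\cdot,0)$. The following examples are regularized power functions, as are the data in \cite{W10} and \cite{CF}, but $v_0$ is chosen to solve a Poisson equation.

\begin{lemma}\label{lm:data}
  Let $\alpha$ be as in \eqref{params}, $M>0$ and $\kappa\defs MR^\alpha/|\Omega|$. There is $L>0$ such that for each $\eta\in(0,1)$, the set $\I_\eta(\alpha,\kappa,L)$ contains a pair with $\intom u_0=M$.
\end{lemma}
\begin{proof}
  Let $\kappa_\eta\defs M(R^2+\eta)^{\alpha/2}/|\Omega|$ and $g(r)\defs\kappa_\eta(r^2+\eta)^{-\alpha/2}$, and define
  \begin{align*}
    u_0(r)\defs g(r)\Big(1-\frac\alpha n\frac{r^2}{r^2+\eta}\Big), \qquad v_0(r)\defs1+\frac1n\int_r^R\sigma\big(g(\sigma)-g(R)\big)\dd\sigma.
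  \end{align*}
  Both functions are positive, smooth and even in $r$, and $v_{0r}(R)=0$. As $u_0=g+\frac rng'$, we have $U_0=g$ and $\intom u_0=|\Omega|g(R)=M$. Furthermore, $U_0-W_0=M/|\Omega|$, $\Delta v_0=M/|\Omega|-u_0$ and
  \begin{align*}
    \int_0^Rr^{n-1}(v_0-1)\dd r\le\frac{\kappa_\eta}{n^2}\int_0^R\sigma^{n+1-\alpha}\dd\sigma.
  \end{align*}
  Since $\kappa\le\kappa_\eta\le M(R^2+1)^{\alpha/2}/|\Omega|$, \eqref{init1} and \eqref{init2} hold with some $L$ independent of $\eta$.
\end{proof}

\begin{lemma}\label{lm:boot}
  Assume \eqref{params}. For every sufficiently small $r_0\in(0,\min\{1,R\})$ there are $T_0\in(0,1)$ and $C>0$ such that for all $\eta\in(0,r_0^2]$ and $(u_0,v_0)\in\I_\eta$, the solution of \eqref{prob} satisfies
  \begin{align}\label{boot1}
    U\ge1 \ \text{ and }\ W\ge\frac U2 \quad\text{on }[0,r_0], \qquad U(r_0,t)\ge\frac34U_0(r_0)
  \end{align}
  and
  \begin{align}\label{boot2}
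    u\le Cr^{-\min\{n,\frac2q\}} \quad\text{on }(0,R]
  \end{align}
  at all times $t<\min\{T_0,\tmax\}$.
\end{lemma}
\begin{proof}
  \emph{Choice of constants.} Let $C_1$, $\eps$ and $C_2$ be as in Lemmas~\ref{lm:J}, \ref{lm:touch} and~\ref{lm:signal}. We successively fix $\delta\in(0,\min\{\frac1{32},\eps\}]$, $K$ and $S$ such that \eqref{KS} holds and
  \begin{align}\label{choice}
    C_2\sqrt\delta\le\frac\eps2, \qquad \frac{2K_\psi C_1}K\le\frac\delta2, \qquad n\int_0^1\phi(\sigma S)\dd\sigma\le\frac\delta2.
  \end{align}
  We put $c_0\defs\frac14\min\{\theta_1,\xi_1\}$. For $\eta\le r_0^2$ and $r\le r_0$, \eqref{init1} shows that at $t=0$,
  \begin{align*}
    U\ge\kappa(2r_0^2)^{-\frac\alpha2} \quad\text{and}\quad \xi\le KL^{q+1}(2r_0^2)^{1-\frac{\alpha q}2}\,\theta.
  \end{align*}
  Since $\alpha q<2$, every sufficiently small $r_0$ thus has the property that
  \begin{align}\label{time0}
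    U\ge2S, \qquad L\le\frac\delta4U \quad\text{and}\quad \xi\le\frac{c_0}2\theta \qquad\text{on }[0,r_0]\times\{0\}.
  \end{align}
  We fix such an $r_0$. On $[\frac{r_0}4,R]$, the function $U_0$ lies between two positive constants independent of $\eta$, and $\theta(\cdot,0)\ge\frac1{17L}$. Lemma~\ref{lm:outer} therefore provides $T_0\in(0,\delta r_0^2]$, independent of $\eta$ and of the data, with the following property. If $t_1<\min\{T_0,\tmax\}$ and $u\le U$ on $[0,R]\times[0,t_1]$, then
  \begin{align}\label{outer}
    \frac34U_0\le U\le\frac43U_0, \qquad \theta\ge\frac34\theta(\cdot,0), \qquad \xi\le\frac32\xi(\cdot,0), \qquad |U-W|\le2L
  \end{align}
  on $[\frac{r_0}4,R]\times[0,t_1]$.

  \emph{The continuity argument.} We claim that at all times $t<\min\{T_0,\tmax\}$,
  \begin{align}\label{claim}
    h>0 \text{ on }[0,r_0], \qquad |U-W|<\eps U \text{ on }[0,r_0] \qquad\text{and}\qquad u<U \text{ on }[r_0,R].
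  \end{align}
  At $t=0$, the last two inequalities follow from \eqref{init1}, \eqref{init2} and \eqref{time0}. The second implication in Lemma~\ref{lm:J}(ii) then gives $h\ge KU>0$, at $r=0$ by continuity.

  Suppose that \eqref{claim} fails for the first time at $t_1\in(0,\min\{T_0,\tmax\})$. The corresponding non-strict inequalities hold on $[0,t_1]$. By Lemma~\ref{lm:J}(i), $u\le U$ and hence $U_r\le0$ on all of $[0,R]\times[0,t_1]$, so that \eqref{outer} is available. Together with \eqref{time0}, it shows that for $t\in[0,t_1]$,
  \begin{align*}
    U\ge U(r_0,t)\ge S \text{ on }[0,r_0], \qquad \xi(r_0,t)\le c_0\theta(r_0,t)\le\xi_1 \qquad\text{and}\qquad u<U\text{ on }[r_0,R].
  \end{align*}
  Thus Lemma~\ref{lm:J}(ii) gives $h(r_0,t_1)>0$, and Lemma~\ref{lm:touch} gives $h(\cdot,t_1)>0$ on $[0,r_0)$.

  It remains to recover the second inequality in \eqref{claim}. On $[\frac{r_0}4,r_0]$, we have $|U-W|\le2L\le\frac\delta2U_0\le\frac23\eps U$. For smaller $r$ we verify the hypotheses of Lemma~\ref{lm:signal}. On $(0,r_0]\times[0,t_1]$, \eqref{psi}, Lemma~\ref{lm:J}(iii) and \eqref{choice} yield
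  \begin{align*}
    0\le r\psi(u)W\le2K_\psi rU^{q+1}=\frac{2K_\psi}K\cdot\frac{\xi U}r\le\frac{2K_\psi C_1}K\cdot\frac{\theta U}r\le\frac\delta2|U_r|.
  \end{align*}
  Lemma~\ref{lm:div} and \eqref{choice} give $0\le n(b-\phi(U))\le nb\le\frac\delta2$. This proves \eqref{sig1}. By \eqref{outer} and \eqref{time0},
  \begin{align*}
    U(r_0,t)\le\frac{16}9U(r_0,t_1) \quad\text{and}\quad |U_0-W_0|\le L\le\frac\delta4U_0(r_0)\le\delta U(r_0,t_1),
  \end{align*}
  so \eqref{sig2} holds too. Lemma~\ref{lm:signal} now shows that $|U-W|\le\frac\eps2U$ on $[0,\frac{r_0}4]\times\{t_1\}$. Hence \eqref{claim} is valid at $t_1$, a contradiction.

  \emph{Conclusion.} As \eqref{claim} never fails, the estimates just derived hold at all times $t<\min\{T_0,\tmax\}$. They contain \eqref{boot1}. Conservation of mass gives $u\le U\le R^nU_0(R)r^{-n}\le LR^{n-\alpha}r^{-n}$ on $(0,R]$, and Lemma~\ref{lm:J}(iii) gives $u\le U\le(\xi_1/K)^{1/q}r^{-2/q}$ on $(0,r_0]$. These two bounds imply \eqref{boot2}.
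\end{proof}

\section{Conclusion: finite-time blow-up}\label{sec:final}
By Lemma~\ref{lm:boot}, $U$ is a supersolution of a scalar equation near the origin. It remains to place an exploding subsolution below it. We set
\begin{align*}
  \kappa_\star\defs6\big(8n(n+2)K_\phi K_\psi\big)^{\frac n2}.
\end{align*}

\begin{lemma}\label{lm:bu}
  Assume \eqref{params}, and suppose that either
  \begin{enumerate}
    \item $\alpha<n$ and $\alpha(1+q-m)>2$, or
    \item $\alpha=n\ge2$, $m-q=\frac{n-2}n$ and $\kappa\ge\kappa_\star$.
  \end{enumerate}
  Then there are $\eta_0,\gamma\in(0,1)$ and $C>0$ such that for all $\eta\in(0,\eta_0)$ and $(u_0,v_0)\in\I_\eta$, the solution of \eqref{prob} satisfies $\tmax\le C\eta^\gamma$ and \eqref{profile}.
\end{lemma}
\begin{proof}
  Let $p\defs\min\{q,\frac2{\alpha+2}\}$ and $\gamma\defs\frac{p\alpha}2\in(0,1)$. By \eqref{psi}, there is $c_1>0$ with $1+\frac14\psi(s)\ge c_1s^p$ for all $s\ge0$. We define
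  \begin{align*}
    \beta\defs\frac{c_1}\alpha\Big(\frac\kappa6\Big)^p, \qquad T_\eta\defs\frac{\eta^\gamma}{\beta\gamma} \quad\text{and}\quad \rho(t)\defs(\eta^\gamma-\beta\gamma t)^{\frac1\gamma} \quad\text{for } t\in[0,T_\eta),
  \end{align*}
  so that $\rho'=-\beta\rho^{1-\gamma}$. Let $r_0$ and $T_0$ be as in Lemma~\ref{lm:boot}. In case (i), we will impose one more smallness condition on $r_0$, which does not involve $\eta$. We choose $\eta_0\le r_0^2$ so small that $T_\eta<T_0$ and $\frac34(r_0^2+\eta)^{-\alpha/2}>\frac12r_0^{-\alpha}$ for all $\eta<\eta_0$.

  We claim that
  \begin{align}\label{comp}
    U>\uU\defs\frac\kappa2\mathrm e^{-t}z^{-\frac\alpha2}, \qquad\text{where } z\defs r^2+\rho(t),
  \end{align}
  for $r\in[0,r_0]$ and $t<\min\{T_\eta,\tmax\}$. By \eqref{init1} and \eqref{boot1}, this holds for $t=0$ and for $r=r_0$. If \eqref{comp} fails, there is thus a first point of contact, with $r\in[0,r_0)$ and $t>0$. At this point,
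  \begin{align*}
    U=\uU\ge\frac\kappa6z^{-\frac\alpha2}, \qquad U_r=\uU_r, \qquad \Delta_{n+2}U\ge\Delta_{n+2}\uU \quad\text{and}\quad U_t\le\uU_t.
  \end{align*}
  All the following computations take place there. By \eqref{means} and $\alpha\le n$,
  \begin{align}\label{ucontact}
    u=U\Big(1-\frac\alpha n\frac{r^2}z\Big)\ge U\frac\rho z\ge\frac\kappa6\rho z^{-1-\frac\alpha2}.
  \end{align}
  Since $\frac{\alpha+2}{n+2}\ge\frac\alpha n$, we also have
  \begin{align*}
    \Delta_{n+2}\uU=-\frac{\alpha(n+2)U}z\Big(1-\frac{\alpha+2}{n+2}\frac{r^2}z\Big)\ge-n(n+2)\frac uz.
  \end{align*}
  We insert this, $W\ge\frac U2$ and $\uU_t=(-1+\frac{\alpha\beta\rho^{1-\gamma}}{2z})U$ into \eqref{UV} and divide by $U$ to obtain
  \begin{align}\label{contact}
    1+\psi(u)\Big(\frac12-n(n+2)X\Big)\le\frac{\alpha\beta\rho^{1-\gamma}}{2z}, \qquad\text{where } X\defs\frac{u\phi(u)}{\psi(u)zU}\le K_\phi K_\psi\frac{(u+1)^{m-q}}{zU}.
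  \end{align}

  We next check that $n(n+2)X\le\frac14$. In case (i), \eqref{ucontact} and $U\ge1$ give $(1-\frac\alpha n)U\le u+1\le2U$. Hence
  \begin{align*}
    X\le c_2\frac{U^{-(1+q-m)}}z\le c_3z^{\frac{\alpha(1+q-m)}2-1}
  \end{align*}
  with $c_2,c_3>0$ independent of $r_0$ and $\eta$. The last exponent is positive and $z\le2r_0^2$, so it suffices to take $r_0$ small. In case (ii), we have $0\le m-q<1$ and $u+1\le2U$, and therefore
  \begin{align*}
    X\le2K_\phi K_\psi\frac{U^{-\frac2n}}z\le2K_\phi K_\psi\Big(\frac6\kappa\Big)^{\frac2n}\le\frac1{4n(n+2)}.
  \end{align*}

  In both cases, \eqref{contact} and \eqref{ucontact}, together with $p(1+\frac\alpha2)\le1$ and $z\ge\rho$, lead to
  \begin{align*}
    \frac{\alpha\beta}2\rho^{1-\gamma}\ge z\Big(1+\frac14\psi(u)\Big)\ge c_1zu^p\ge\alpha\beta\rho^pz^{1-p(1+\frac\alpha2)}\ge\alpha\beta\rho^{1-\gamma}.
  \end{align*}
  This contradiction proves \eqref{comp}. Since $u(0,t)=U(0,t)$ and $\uU(0,t)\to\infty$ as $t\nearrow T_\eta$, we conclude that $\tmax\le T_\eta$. In particular $\tmax<T_0$, so that \eqref{boot2} holds on the whole existence interval.
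\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
  Let $M_\star\defs\kappa_\star|B_1(0)|$. In case \eqref{super}, we have $1+q-m>\frac2n$, and also $1+q-m>q$ because $m<1$. We may therefore choose
  \begin{align*}
    \frac2{1+q-m}<\alpha<\min\Big\{n,\frac2q\Big\}.
  \end{align*}
  In case \eqref{crit}, we take $\alpha=n$. Then $\alpha q=2-n(1-m)<2$ and $MR^\alpha/|\Omega|\ge\kappa_\star$. In either case, Lemma~\ref{lm:bu} applies to the data of mass $M$ given by Lemma~\ref{lm:data}. For small $\eta$ we obtain $\tmax\le T$ and \eqref{profile}, and $u$ is unbounded by Lemma~\ref{lm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
  For $m<1$ and $q>0$, the functions in \eqref{proto} satisfy \eqref{A1} and \eqref{A2}, so this is a special case of Theorem~\ref{th:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  If $m<1$, we apply Theorem~\ref{th:main2}. If $m\ge1$, then \eqref{CFcond} holds, and under this additional hypothesis the assertion is \cite[Theorem~1.1]{CF}. That case goes back to \cite{CS12,CS14,CS15}.
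\end{proof}

\appendix
\section{Estimates away from the origin}\label{sec:outer}
Outside a fixed neighbourhood of the origin, the data in $\I_\eta$ are regular uniformly in $\eta$. Linear parabolic theory then shows that the solution changes little there in a short time.

\begin{lemma}\label{lm:outer}
  Assume \eqref{params} and let $r_\star\in(0,R)$. There are $C>0$ and $\vartheta\in(0,1)$ with the following property. If $\eta\in(0,1)$, $(u_0,v_0)\in\I_\eta$, $0<t_1<\min\{1,\tmax\}$ and $u\le U$ on $[0,R]\times[0,t_1]$, then
  \begin{align*}
    |u-u_0|+|U-U_0|+|W-W_0|\le Ct^\vartheta \qquad\text{on }[r_\star,R]\times[0,t_1].
  \end{align*}
\end{lemma}
\begin{proof}
  All bounds in this proof are independent of $\eta$, $t_1$ and the data. We write $A_k\defs\{\frac{r_\star}k\le|x|\le R\}$.

  By conservation of mass, $u\le U\le LR^{n-\alpha}r^{-n}$, so $u$ is bounded on $A_8\times[0,t_1]$. By \eqref{init1} and \eqref{init2}, the functions $u_{0r}$, $\Delta v_0$ and $v_{0r}=-\frac rnW_0$ are bounded on $A_8$. The same is then true of $v_0$, since $\intom v_0\le L$.

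  We extend $\tilde v\defs v-v_0$ by zero to negative times. On $A_8\times(-2,t_1)$ it solves $\tilde v_t=\Delta\tilde v-\tilde v+g$ with $\partial_\nu\tilde v=0$ on $\partial\Omega$, where $g=u+\Delta v_0-v_0$ for $t>0$ and $g=0$ for $t<0$. The function $g$ is bounded there, and $\tilde v$ is bounded in $L^\infty((-2,t_1);L^1(\Omega))$ by Lemma~\ref{lm:local}. The local maximum estimate and the local $W^{2,1}_p$ estimates for the heat equation, in the interior and at a Neumann boundary (\cite[Chapters~VI and~VII]{Lieb}, \cite[Chapter~IV]{LSU}), bound $\tilde v$ in $W^{2,1}_p(A_2\times(-1,t_1))$ for each $p\in(1,\infty)$. For $p>n+2$, this bounds $\nabla\tilde v$ in a parabolic H\"older space. As $\nabla\tilde v(\cdot,0)=0$, we obtain the estimate for $W-W_0$, as well as a bound for $\nabla v$ on $A_2\times[0,t_1]$.

  On $A_2\times(0,t_1)$, the function $u$ is thus a bounded solution of the linear equation $u_t=\nabla\cdot(D\nabla u-E)$ with zero flux through $\partial\Omega$. The coefficient $D\defs\phi(u)$ lies between two positive constants, $E\defs\psi(u)\nabla v$ is bounded, and $u_0$ is bounded in $C^1(A_2)$. The De Giorgi--Nash--Moser estimate up to the initial time and the conormal boundary (\cite[Chapter~VI]{Lieb}; see also \cite[Theorem~III.10.1]{LSU}) bounds $u$ in a H\"older space on $A_1\times[0,t_1]$. This gives the estimate for $u-u_0$.

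  Finally, conservation of mass yields $U-U_0=-nr^{-n}\int_r^R\sigma^{n-1}(u-u_0)\dd\sigma$, from which the remaining estimate follows.
\end{proof}

\end{document}
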